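\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sA}{\mathsf A}
\newcommand{\bz}{\mathbf z}
\newcommand{\bU}{\mathbf U}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Optimal range for the Beris--Edwards system]{The optimal range of elastic constants in the initial boundary value problem for the Beris--Edwards system}
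\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Beris--Edwards system on a bounded three-dimensional domain with strong anchoring, for the Landau--de Gennes energy with all four elastic constants. We prove local well-posedness whenever $L_1+\frac23\min\{L_2+L_3,0\}+\lambda_{\min}(L_4Q_0)$ has a positive lower bound. If this quantity is negative at one point, arbitrarily small perturbations of the data destroy solvability in $H^{m-1}\times H^m$, for every $m\ge3$. The existence theorem needs no compatibility condition and no derivatives of the data: they may be of any size in the scaling critical class $VMO^{-1}\times(L^\infty\cap VMO)$. The proof rests on a resolvent estimate with an integrable weight, which allows us to freeze the coefficients at every point and scale in spite of the pressure.
\end{abstract}

\maketitle

\section{Introduction}

In the Landau--de Gennes theory, the local order of a nematic liquid crystal is described by a field $Q$ with values in the space $\cQ$ of symmetric traceless $3\times3$ matrices. On a bounded smooth domain $\Om\subset\R^3$, its free energy is the integral of
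\begin{align*}
e(Q,\nabla Q)={}&\tfrac a2\tr Q^2-\tfrac b3\tr Q^3+\tfrac c4(\tr Q^2)^2\\
&+\tfrac12\big(L_1|\nabla Q|^2+L_2Q_{ij,j}Q_{ik,k}+L_3Q_{ij,k}Q_{ik,j}+L_4Q_{\ell k}Q_{ij,k}Q_{ij,\ell}\big).
\end{align*}
The $L_4$ term is what distinguishes splay from bend, but it makes the energy unbounded from below \cite{BaM}. Let $\cH(Q)\in\cQ$ be the negative variational derivative of the energy, and let $\sigma^d_{ij}=-Q_{k\ell,i}\,\p e/\p Q_{k\ell,j}$. For a matrix $M$ with symmetric part $M^s$ and antisymmetric part $M^a$, put
\[
\cT_QM=\xi\big(M^s\hat Q+\hat QM^s-2(\hat Q:M)\hat Q\big)+M^aQ-QM^a,\qquad \hat Q=Q+\tfrac13I,
\]
and let $\cT_Q^*$ be the adjoint of $\cT_Q:\R^{3\times3}\to\cQ$. The system of Beris and Edwards \cite{BE} reads
\begin{equation}\label{BE}
\begin{aligned}
u_t+u\cdot\nabla u+\nabla\pi&=\dv\big(\nu(\nabla u)^s-\cT_Q^*\cH(Q)+\sigma^d\big),\qquad \dv u=0,\\
Q_t+u\cdot\nabla Q&=\cH(Q)+\cT_Q\nabla u .
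\end{aligned}
\end{equation}
Here $\nu>0$ and $\xi\in\R$ are arbitrary. We impose no slip and strong anchoring:
\begin{equation}\label{IB}
(u,Q)|_{t=0}=(u_0,Q_0),\qquad (u,Q)|_{\p\Om}=(0,g).
\end{equation}

Most of the literature, beginning with \cite{PZ}, takes $L_2=L_3=L_4=0$. For this energy, local solutions with Dirichlet or mixed boundary conditions were constructed in \cite{ADL1,ADL2}. With a Neumann condition for $Q$, strong well-posedness for all $\xi$ is proved in \cite{HHW} on bounded domains and in \cite{BGMS} on the half-space; see also \cite{BM}. The cubic term is treated in two dimensions in \cite{IXZ,LWX}. In $\R^3$, local strong solutions are obtained in \cite{FHM} after replacing it by a coercive quartic term. For rough data, the theory of Koch and Tataru \cite{KT} has been extended to a director model in \cite{Wa}, and to a $Q$-tensor model of active nematics with small data in $BMO^{-1}\times L^\infty$ in \cite{Ya}.

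The closest result to ours is due to Liu and Wang \cite{LW}. Write \eqref{BE}, after Leray projection, as $\p_t(u,Q)=\mathcal E(u,Q)$, and let
\[
\mathscr I=\{(u_0,Q_0)\in H^1_{0,\sigma}\times H^2:\ \mathcal E(u_0,Q_0)\in L^2_\sigma\times H^1_0\}.
\]
They assume
\begin{equation}\label{old}
L_1>0,\qquad L_1+L_2+L_3>0,\qquad L_4=0,
\end{equation}
and show that data in $\mathscr I$ with $g=Q_0|_{\p\Om}\in H^{5/2}(\p\Om)$ generate a unique local solution satisfying
\begin{equation}\label{reg}
\begin{aligned}
u&\in H^2(\tau,T;H^{-1}_\sigma)\cap H^1(\tau,T;H^1_{0,\sigma})\cap L^\infty(\tau,T;H^2),\\
Q&\in H^2(\tau,T;L^2)\cap H^1(\tau,T;H^2)\cap L^\infty(\tau,T;H^3)
\end{aligned}
\end{equation}
with $\tau=0$. The recent global result \cite{HLLX} in two dimensions uses the same class of data.

Our aim is to find the condition that should replace \eqref{old}, and to remove the restrictions on the data. Define
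\[
\mu(Q)=L_1+\tfrac23\min\{L_2+L_3,0\}+\lambda_{\min}(L_4Q),\qquad \cU=\{Q\in\cQ:\mu(Q)>0\},
\]
where $\lambda_{\min}$ is the least eigenvalue. The set $\cU$ is open and convex. We consider data
\begin{equation}\label{data}
u_0=P_\sigma\dv\Theta,\quad \Theta\in BMO(\R^3),\qquad Q_0\in L^\infty(\Om;\cQ),\qquad g\in H^{3/2}(\p\Om;\cQ).
\end{equation}
Fix an extension $G\in H^2(\R^3;\cQ)$ of $g$, and let $f=(Q_0-G)1_\Om$. With $h_B$ the mean of $h$ over $B$, set
\begin{gather*}
\delta_T(h)=\sup_{B=B_\rho(x)\subset\R^3}\Big(1+\frac\rho{\sqrt T}\Big)^{-1/8}\Big(\frac1{|B|}\int_B|h-h_B|^2\Big)^{1/2},\\
\ve(T)=\delta_T(\Theta)+\delta_T(f)+T^{1/16}(1+\|G\|_{H^2}).
\end{gather*}
As usual, $VMO$ consists of the $BMO$ functions whose mean oscillation tends to zero uniformly with the radius. If $\Theta,f\in VMO$, then $\ve(T)\to0$ as $T\to0$.

Throughout the paper $p=10$, and
\begin{gather*}
\VV=H^1_{0,\sigma}\times(H^2\cap H^1_0),\qquad \HH=L^2_\sigma\times H^1_0,\qquad \VV'=H^{-1}_\sigma\times L^2,\\
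\EE(\tau,T)=L^p(\tau,T;\VV)\cap W^{1,p}(\tau,T;\VV').
\end{gather*}
By a \emph{solution} on $(0,T)$ we mean a pair satisfying \eqref{BE}, with $Q$ bounded and $(u,Q-G)\in\EE(\tau,T)$ for all $\tau>0$, which attains the initial data as follows: $Q(t)\rightharpoonup Q_0$ in $L^2$, and $\int u(t)\cdot\varphi\to\langle u_0,\varphi\rangle$ for all $\varphi\in C^2(\overline\Om)\cap H^1_{0,\sigma}$. The scale invariant norm $Z_T$ below is defined in Section~\ref{s:pre}.

\begin{theorem}\label{main}
Let $L_1,\dots,L_4\in\R$ and let $K\subset\cU$ be compact. There are $\ve_0,C>0$ such that the following holds for all data \eqref{data} for which $Q_0$ and $g$ take values in $K$.
\begin{itemize}
\item[(i)] If $\ve(T)\le\ve_0$, then \eqref{BE}, \eqref{IB} has a solution on $(0,T)$ such that $Q$ stays in a compact subset of $\cU$ and $\|(u,\nabla Q)\|_{Z_\tau}\le C\ve(\tau)$ for $\tau\le T$. For two such data with the same $G$, these solutions satisfy
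\[
\|Q-Q'\|_{L^\infty}+\|(u-u',\nabla Q-\nabla Q')\|_{Z_T}\le C\big(\delta_T(\Theta-\Theta')+\|Q_0-Q_0'\|_{L^\infty}\big).
\]
\item[(ii)] If $\Theta,f\in VMO$, then (i) applies for some $T>0$, and the solution is the only one with $\lim_{\tau\to0}\|(u,\nabla Q)\|_{Z_\tau}=0$. As $t\to0$, $Q(t)\to Q_0$ in $L^q$ for all $q<\infty$, and uniformly if $f$ is continuous.
\item[(iii)] If in addition $g\in H^{5/2}(\p\Om)$, then \eqref{reg} holds for every $\tau>0$. It holds for $\tau=0$ if $(u_0,Q_0)\in\mathscr I$ and $Q_0|_{\p\Om}=g$.
\end{itemize}
\end{theorem}

Part (ii) covers every $u_0\in L^3_\sigma$: extend it by zero and take $\Theta=\nabla\Delta^{-1}u_0$. It covers every $K$-valued $Q_0$ with trace $g$ that is continuous on $\overline\Om$ or belongs to $W^{1,3}$. The assumption $g\in H^{3/2}$ is necessary for $Q(t)\in H^2$. The next theorem shows that the condition on $\mu$ is sharp.

\begin{theorem}\label{ill}
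Let $m\ge3$ be an integer, let $(u_0,Q_0)\in(H^{m-1}\cap H^1_{0,\sigma})\times H^m$, and suppose that $\mu(Q_0(x_0))<0$ at some $x_0\in\Om$. In any ball around $x_0$ there is a compactly supported $V\in H^m(\Om;\cQ)$ with the following property. For all $s\in\R$ with at most one exception, \eqref{BE} has no solution in $L^\infty(0,T;H^{m-1}\times H^m)$ with initial value $(u_0,Q_0+sV)$, for any $T>0$.
\end{theorem}

These perturbations change neither the boundary values nor membership in $\mathscr I$. Without the cubic term we obtain a complete characterization.

\begin{corollary}\label{iff}
Let $L_4=0$. Every datum in $\mathscr I$ with $Q_0|_{\p\Om}\in H^{5/2}(\p\Om)$ has a local solution satisfying \eqref{reg} with $\tau=0$ if and only if
\[
L_1>0\qquad\text{and}\qquad 3L_1+2(L_2+L_3)>0 .
\]
\end{corollary}

When $L_4\ne0$, we do not decide the borderline case $\min\mu(Q_0)=0$.

We use the Hilbert space structure of the linearized system from \cite{ADL1,LW}, and the reduction to a generalized Stokes system from \cite{LW}. The Carleson norms come from \cite{KT}, and their use in quasilinear problems from \cite{KL}. The main difficulty is that the two equations are coupled at top order, through large coefficients that may be discontinuous at $t=0$, while the pressure is nonlocal. We overcome it by showing that the cancellation behind the energy law survives multiplication by a weight decaying like $|x|^{-7/2}$. This rate is fast enough to be integrable, and slow enough for the boundary trace of the Helmholtz projection to be controlled. Theorem~\ref{ill} is proved by a wave packet argument of Lax--Mizohata type; compare \cite{Me}.

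Section~\ref{s:pre} collects the function spaces and the quoted results. In Section~\ref{s:abs} we put the system in abstract form and prove the weighted estimate. Section~\ref{s:lin} treats the linearized system. The two theorems are proved in Sections~\ref{s:main} and~\ref{s:ill}.

\section{Preliminaries}\label{s:pre}

\subsection{Notations}
Repeated indices are summed, $(\nabla u)_{ij}=\p_ju_i$ and $(\dv F)_i=\p_jF_{ij}$. The subscript $\sigma$ indicates solenoidal fields, $H^{-1}_\sigma=(H^1_{0,\sigma})'$, and $P_\sigma$ is the restriction of functionals to $H^1_{0,\sigma}$. We write $d(x)=\operatorname{dist}(x,\p\Om)$, $\Om_r(x)=\Om\cap B_r(x)$ and $\phi_r=r^{-3}\phi(\cdot/r)$. We fix a smooth function $0\le\chi_0\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

Times $T$ and radii $r,\rho\le\sqrt T$ are small in terms of $\Om$. Unless stated otherwise, constants depend only on $\Om$, the coefficients of \eqref{BE} and a compact subset of $\cU$. In particular they do not depend on $T$, on radii or on centres.

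\subsection{Function spaces}
For $x\in\overline\Om$ and $0<r\le\sqrt T$ let
\begin{align*}
W_{x,r}(F)&=r^{\frac12-\frac2p}\|F\|_{L^p(r^2/2,r^2;L^2(\Om_r(x)))},\\
\{z\}_{x,r}&=W_{x,r}(\nabla z)+\|z\|_{L^\infty(r^2/2,r^2;L^3(\Om_r(x)))},\\
[z]_{x,r}&=\{z\}_{x,r}+r^{-3/2}\|z\|_{L^2((0,r^2)\times\Om_r(x))}.
\end{align*}
We define spaces of functions on $(0,T)\times\Om$ by the norms
\begin{gather*}
\|z\|_{Z_T}=\sup_{x,r}\,[z]_{x,r},\qquad \|m\|_{M_T}=\|m\|_{L^\infty}+\|\nabla m\|_{Z_T},\\
\|F\|_{Y_T}=\sup_{x,r}\big(W_{x,r}(F)+r^{-3}\|F\|_{L^1((0,r^2)\times\Om_r(x))}\big),\\
\|F\|_{\cY_T}=\inf\{\|F_0\|_{Y_T}+\|F_1\|_{Z_T}:F=F_0+\dv F_1\}.
\end{gather*}
For $U=(u,V)$ we write $z=(u,\nabla V)$. The Banach space $X_T$ consists of the $U\in L^p_{\rm loc}((0,T];\VV)$ with $\|U\|_{X_T}=\|V\|_{L^\infty}+\|z\|_{Z_T}<\infty$. We often drop the index $T$.

Telescoping over dyadic balls gives
\begin{equation}\label{osc}
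r^{-3/2}\|h-h_{B_R(y)}\|_{L^2(B_r(x))}\le C(R/r)^{1/8}\delta_T(h)\qquad\text{if }B_r(x)\subset B_R(y),\ r\le\sqrt T .
\end{equation}

\begin{lemma}\label{spaces}
\begin{itemize}
\item[(a)] $M$ is an algebra, $\|1\|_Y\le CT$, and
\[
\|zz'\|_Y\le C\|z\|_Z\|z'\|_Z,\qquad \|mz\|_Z+\|m\nabla z\|_{\cY}\le C\|m\|_M\|z\|_Z .
\]
\item[(b)] If $F$ and $z$ vanish for $d>20\sqrt t$, then $\|F\|_Y\le C\sup W_{x,r}(F)$ and $\|z\|_Z\le C\sup\{z\}_{x,r}$. For general $z$,
\[
\|z\|_Z\le C\sup_{x,r}\{z\}_{x,r}+C\sup_{B_{8r}(x)\subset\Om}[z]_{x,r}.
\]
\item[(c)] $r^{-3}\int_0^{r^2}\!\int_{\p\Om\cap B_r(x)}|z|\le C\sup\{(\rho/r)^{1/2}\{z\}_{y,\rho}:\rho\le r,\ |y-x|\le r\}$.
\item[(d)] If $\psi\in C_c^\infty(B_1)$ has mean zero, then $\|t^{-1/2}\psi_{\sqrt t}*h\|_Z\le C_\psi\delta_T(h)$.
\item[(e)] $\int_0^{r^2}\!\int_{\Om_r(x)}|h_{B_{\sqrt t}(y)}-h_{B_r(x)}|^2|z(t,y)|^2\,dy\,dt\le Cr^3\delta_T(h)^2\|z\|_Z^2$.
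\end{itemize}
\end{lemma}

\begin{proof}
(a) The first product estimate follows from H\"older's inequality and
\[
\|z'\|_{L^6(\Om_r)}\le C\big(\|\nabla z'\|_{L^2(\Om_{2r})}+r^{-1/2}\|z'\|_{L^3(\Om_{2r})}\big).
\]
The others follow from it and the product rule.

(b), (c) Divide $(0,r^2)$ into the intervals $(\rho^2/2,\rho^2)$ with $\rho=2^{-j/2}r$. The set $\Om_r(x)\cap\{d\le20\rho\}$ is covered by $C(r/\rho)^2$ balls $B_{\rho/2}(y)$. Over one interval and one ball, the integrals of $|F|$ and $|z|^2$ are at most $C\rho^3W_{y,\rho}(F)$ and $C\rho^3\{z\}_{y,\rho}^2$. By the $W^{1,1}$ trace inequality, the boundary integral of $|z|$ is at most $C\rho^3\{z\}_{y,\rho}$. Summation proves (c) and the first part of (b).

For the last claim in (b), put $\varrho(y)=\min\{r,d(y)/10\}$. By Vitali's lemma, $\Om_r(x)$ is covered by balls $B_{\varrho(y_i)}(y_i)$ with $\sum\varrho(y_i)^3\le Cr^3$. The interior cylinders $(0,\varrho(y_i)^2)\times B_{\varrho(y_i)}(y_i)$ cover the part of $(0,r^2)\times\Om_r(x)$ where $d>20\sqrt t$.

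(d) The terms $\{\cdot\}_{x,r}$ are estimated pointwise. For the remaining term apply Plancherel's theorem to $(h-h_{B_{2r}(x)})1_{B_{2r}(x)}$.

(e) The measure $|z|^2dy\,dt$ is a parabolic Carleson measure. Apply Carleson's embedding theorem \cite[Chapter II]{St} to $(h-h_{B_r(x)})1_{B_{2r}(x)}$.
\end{proof}

\subsection{Elliptic and abstract parabolic equations}
We use the following known facts.

\smallskip
(E1) The Dirichlet problem for a second order system satisfying the Legendre--Hadamard condition has $W^{2,q}$ regularity, $1<q<\infty$, for continuous coefficients. It has $H^3$ regularity for $W^{1,6}$ coefficients, and local $H^k$ regularity up to the boundary for constant coefficients. The usual estimates hold \cite{ADN}.

(E2) Let $v\in H^1_{0,\sigma}$ solve $-\dv(A\nabla v)+\nabla\pi=h$, with $A$ symmetric and uniformly positive definite on $\R^{3\times3}$. If $A\in W^{1,6}$, then $\|v\|_{W^{2,q}}\le C\|h\|_{L^q}$ for $q\in\{3/2,2\}$ \cite[Corollary 2.2]{LW}. If $A$ is constant and $B'\Subset B$ are concentric balls, contained in $\Om$ or centred on $\p\Om$, then \cite{GM}
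\[
\|\nabla v\|_{H^{k+1}(\Om\cap B')}\le C\big(\|h\|_{H^k(\Om\cap B)}+\|\nabla v\|_{L^2(\Om\cap B)}\big).
\]
The local estimates in (E1) and (E2) are uniform under magnification of $\Om$.

(E3) The Neumann function of $\Delta$ in $\Om$ satisfies $|\nabla_x^k\nabla_yN(x,y)|\le C|x-y|^{-2-k}$ for $k=1,2$ \cite{So}.

\smallskip
Call a bounded operator $A:\VV\to\VV'$ \emph{parabolic} if $-A$, with domain $\VV$, generates an analytic semigroup on $\VV'$. Since $\VV'$ is a Hilbert space, such operators have maximal regularity. This has two standard consequences \cite[Chapters 3--5]{PS}.

\smallskip
(P1) Let $A(t)$, $t_0\le t\le T$, be a norm continuous family of parabolic operators. Then $U_t+A(t)U=R$ is uniquely solvable for $U(t_0)\in\HH$ and $R\in L^2(\VV')$, with the corresponding estimate in $L^2(\VV)\cap H^1(\VV')\subset C(\HH)$.

(P2) Let $U\mapsto A(U)$ and $U\mapsto R(U)\in\VV'$ be Lipschitz near $U_0$ in $\VV_p=(\VV',\VV)_{1-1/p,p}$, and let $A(U_0)$ be parabolic. Then $U_t+A(U)U=R(U)$, $U(0)=U_0$, has a solution in $\EE(0,\tau)$ for some $\tau>0$.

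\smallskip
Since $p=10$, we have $\VV_p=(\HH,\VV)_{4/5,p}\subset H^{3/4}\times H^{7/4}$. Hence
\begin{equation}\label{emb}
\EE(\tau,T)\subset C([\tau,T];\VV_p),\qquad \VV_p\subset L^4\times W^{1,4}.
\end{equation}

\subsection{The anisotropic Laplacian}
Let $\kappa=L_2+L_3$. A computation gives $\cH(Q)=-\cL_QQ+\mathcal B-\mathcal J(Q)$, where $\mathcal J$ is a polynomial with $\mathcal J(0)=0$ and
\begin{align*}
-(\cL_QV)_{ij}&=L_1\Delta V_{ij}+L_4Q_{k\ell}V_{ij,k\ell}+\tfrac\kappa2\big(V_{ik,kj}+V_{jk,ki}-\tfrac23V_{k\ell,k\ell}\delta_{ij}\big),\\
\mathcal B_{ij}&=L_4\big(Q_{k\ell,\ell}Q_{ij,k}-\tfrac12Q_{k\ell,i}Q_{k\ell,j}+\tfrac16|\nabla Q|^2\delta_{ij}\big).
\end{align*}

\begin{lemma}\label{symbol}
Let $\bar Q\in\cQ$ be constant and $|n|=1$. The symbol $L(n)$ of $\cL_{\bar Q}$ is symmetric on $\cQ$, with eigenvalues $L_1+L_4\,n\cdot\bar Qn+\theta\kappa$, $\theta\in\{0,\frac12,\frac23\}$. Their minimum over $n$ and $\theta$ is $\mu(\bar Q)$. If $\bar Q\in\cU$, then
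\[
\mathfrak a(V,V):=\langle\cL_{\bar Q}V,V\rangle\ge\mu(\bar Q)\|\nabla V\|_{L^2}^2\qquad\text{on }H^1_0,
\]
and $\cL_{\bar Q}:H^2\cap H^1_0\to L^2$ is an isomorphism.
\end{lemma}

\begin{proof}
We have $L(n)V:V'=(L_1+L_4n\cdot\bar Qn)V:V'+\kappa\,Vn\cdot V'n$. The three values of $\theta$ correspond to the subspaces $\{Vn=0\}$, $\{n\otimes v+v\otimes n:v\perp n\}$ and $\R(n\otimes n-\frac13I)$. The rest follows from Plancherel's theorem, the Lax--Milgram lemma and (E1).
\end{proof}

\section{Abstract form of the system}\label{s:abs}

For $F=(F^u,F^Q)$ with values in $\R^{3\times3}\times\cQ$, put $\cD F=(-P_\sigma\dv F^u,F^Q)$. Define matrices $\sA^k(Q)$, polynomial in $Q$, and an operator $\cA_Q$ by
\[
\sA^k(Q)\p_kz=\big(\tfrac\nu2\nabla u+\cT_Q^*\cL_QV,\ \cL_QV-\cT_Q\nabla u\big),\qquad \cA_QU=\cD(\sA^k(Q)\p_kz).
\]
With $\bz=(u,\nabla Q)$, the system \eqref{BE} becomes
\begin{equation}\label{abs}
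\p_t(u,Q)+\cD\big(\sA^k(Q)\p_k\bz\big)=\cD\,\mathsf R(Q,\bz),
\end{equation}
where $\mathsf R=\big(u\otimes u-\sigma^d+\cT_Q^*(\mathcal B-\mathcal J),\ \mathcal B-\mathcal J-u\cdot\nabla Q\big)$. Thus $\mathsf R$ is a quadratic form in $\bz$ with coefficients polynomial in $Q$, plus a polynomial in $Q$.

In the rest of this section $\bar Q$ is a constant in a compact subset of $\cU$, and $\cL,\cT,\cA$ are the operators at $\bar Q$. Equip $\HH$ with the inner product $\int u\cdot\varphi+\mathfrak a(V,\Phi)$, which identifies $\VV'$ with the dual of $\VV$. For $\Xi=(\varphi,\Phi)\in\VV$ let $\Lambda\Xi=(\nabla\varphi,\cL\Phi)$. Then
\[
\langle\cD F,\Xi\rangle=\int F\cdot\Lambda\Xi,\qquad \langle\cA U,\Xi\rangle=\int\mathsf M\Lambda U\cdot\Lambda\Xi,\qquad
\mathsf M=\begin{pmatrix}\nu/2&\cT^*\\-\cT&1\end{pmatrix}.
\]
The coupling in $\mathsf M$ is skew. So there are $\vartheta>\pi/2$ and $c_0>0$ such that
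\begin{equation}\label{sector}
\Big|\lambda\alpha+\int w\,\mathsf M\zeta\cdot\bar\zeta\Big|\ge c_0\Big(|\lambda|\alpha+\int w|\zeta|^2\Big)
\end{equation}
for $|\arg\lambda|\le\vartheta$, numbers $\alpha\ge0$, weights $w\ge0$ and complex fields $\zeta$. In particular $\cA$ comes from a coercive form, and $-\cA$, $-\cA^*$ generate bounded analytic semigroups on $\HH$ and on $\VV'$.

For $x_0\in\overline\Om$ and small $r,\ell>0$ let
\[
w(x)=\Big(1+\frac{|x-x_0|^2}{r^2}\Big)^{-7/4},\qquad |U|_{w,\ell}=\ell^{-2}\|V\|_w+\ell^{-1}\|z\|_w+\|\nabla z\|_w,
\]
where $\|h\|_w^2=\int_\Om w|h|^2$.

\begin{lemma}\label{res}
There is $N_0\ge1$ such that, for $|\arg\lambda|\le\vartheta$ and $|\lambda|=\ell^{-2}\ge N_0r^{-2}$,
\[
|(\lambda+\cA)^{-1}\cD F|_{w,\ell}\le C\|F\|_w .
\]
\end{lemma}

\begin{proof}
Let $U=(\lambda+\cA)^{-1}\cD F$, $E=|U|_{w,\ell}$ and $\beta=\ell/r\le1$. We first turn $wu$ into an admissible test function.

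\smallskip\noindent\emph{Step 1: The Helmholtz projection.} Let $\Delta q=\dv(wu)=\nabla w\cdot u$ in $\Om$, with zero Neumann data. We claim that
\begin{equation}\label{neu}
r\|\nabla^2q\|_{1/w}+r^{1/2}\|w^{-1/2}\nabla q\|_{L^2(\p\Om)}\le C\|u\|_w .
\end{equation}
Take a dyadic partition of unity $(\eta_j)_{j\ge0}$, with $\eta_j$ supported in $B_{2R_j}(x_0)$, $R_j=2^jr$, and vanishing on $B_{R_j/2}(x_0)$ for $j\ge1$. Only $R_j\le2\operatorname{diam}\Om$ occur. Let $q_j$ solve the Neumann problem for $\dv(\eta_jwu)=\nabla(\eta_jw)\cdot u$, and put $w_j=2^{-7j/2}$. The $H^1$ and $H^2$ estimates and the multiplicative trace inequality give
\[
\|\nabla q_j\|_{L^2}+R_j\|\nabla^2q_j\|_{L^2}+R_j^{1/2}\|\nabla q_j\|_{L^2(\p\Om)}\le Cw_j^{1/2}\|u\|_w .
\]
We use this on $B_{4R_j}(x_0)$, where $w^{-1}\le Cw_j^{-1}$. For $s=|x-x_0|\ge4R_j$, (E3) and $\|\eta_jwu\|_{L^1}\le CR_j^{3/2}w_j^{1/2}\|u\|_w$ give
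\[
w^{-1}|\nabla^kq_j|^2\le CR_j^{-1/2}s^{-1/2-2k}\|u\|_w^2,\qquad k=1,2 .
\]
Integrate this over $\Om$ for $k=2$, and over $\p\Om$ for $k=1$. We obtain \eqref{neu} for $q_j$, with $R_j$ in place of the prefactor $r$. Summing over $j$ proves the claim.

\smallskip\noindent\emph{Step 2: A boundary layer.} The field $v=\nabla q$ is tangent to $\p\Om$. We remove its trace by a corrector of Kato's type \cite{Ka}. In normal coordinates $(s,y)$, with $s=d(x)$, $y\in\p\Om$ and volume element $J\,ds\,dy$, write $v=v^s\p_s+v^\tau$. Then $J\dv v=\p_s(Jv^s)+\dv_{\p\Om}(Jv^\tau)$. With $\chi=\chi_0(s/\ell)$ and $\psi=\int_0^sJv^\tau ds'$, define a field $\mathsf b$ by
\[
J\mathsf b^\tau=\p_s(\chi\psi),\qquad J\mathsf b^s=-\chi\dv_{\p\Om}\psi=\chi\Big(Jv^s-\int_0^sJ\Delta q\,ds'\Big).
\]
Then $\dv\mathsf b=0$, and $\mathsf b=v$ on $\p\Om$. The weight varies by a bounded factor along normal segments of length $2\ell$. Integrating along these segments, and using the last expression for $\mathsf b^s$, we find
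\begin{align*}
\ell^{-1}\|\mathsf b\|_{1/w}+\|\nabla\mathsf b\|_{1/w}
&\le C\big(\ell^{-1}\|v1_{d<2\ell}\|_{1/w}+\|\nabla v\|_{1/w}+\ell\|\nabla\Delta q\|_{1/w}\big)\\
&\le C\big(\ell^{-1/2}\|w^{-1/2}v\|_{L^2(\p\Om)}+\|\nabla v\|_{1/w}+\ell\|\nabla(\nabla w\cdot u)\|_{1/w}\big).
\end{align*}
By \eqref{neu} and $|\nabla^kw|\le Cr^{-k}w$, this is at most $C\beta^{1/2}E$. Therefore $\varphi=wu-\nabla q+\mathsf b$ belongs to $H^1_{0,\sigma}$. Since $\int u\cdot\nabla\bar q=0$, it satisfies
\begin{equation}\label{test}
\|\nabla\varphi-w\nabla u\|_{1/w}\le C\beta^{1/2}E,\qquad |\lambda|\,\Big|\int u\cdot\bar\varphi-\|u\|_w^2\Big|\le C\beta^{1/2}E^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: The energy estimate.} Test the first equation with $\bar\varphi$. Multiply the second, $\lambda V+\cL V-\cT\nabla u=F^Q$, by $w\cL\bar V$ and integrate. For $\tilde V=w^{1/2}V$ we have $\|\cL\tilde V-w^{1/2}\cL V\|_{L^2}\le C\beta E$. So \eqref{test} gives
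\[
\Big|\lambda\big(\|u\|_w^2+\mathfrak a(\tilde V,\tilde V)\big)+\int w\,\mathsf M\Lambda U\cdot\overline{\Lambda U}\Big|\le C\|F\|_wE+C\beta^{1/2}E^2,
\]
where $\mathfrak a$ is extended as a Hermitian form. Lemma~\ref{symbol}, applied to $\tilde V$, yields
\[
\ell^{-1}\|\nabla V\|_w+\|\nabla^2V\|_w\le C\big(\ell^{-1}\mathfrak a(\tilde V,\tilde V)^{1/2}+\|\cL V\|_w+\beta E\big).
\]
The second equation gives $\ell^{-2}\|V\|_w\le C(\|\Lambda U\|_w+\|F\|_w)$. With \eqref{sector} we arrive at $E^2\le C(\|F\|_w^2+\|F\|_wE+\beta^{1/2}E^2)$. It remains to take $N_0$ large.
\end{proof}

Represent the semigroup by an integral over the boundary of $\{|\arg\lambda|\le\vartheta,\ |\lambda|\ge N_0/t\}$. Lemma~\ref{res} then gives
\begin{equation}\label{semi}
|\cA^me^{-t\cA}\cD F|_{w,\sqrt t}\le C_mt^{-1-m}\|F\|_w,\qquad 0<t\le r^2,\quad m\ge0 .
\end{equation}
Cauchy's estimates on the line $\operatorname{Re}\lambda=2N_0r^{-2}$ and Mikhlin's theorem in the Hilbert space $L^2(w)$ show that $U(t)=\int_0^te^{-(t-s)\cA}\cD F(s)\,ds$ satisfies
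\begin{equation}\label{mr}
\|\nabla z\|_{L^p(0,r^2;L^2(w))}\le C\|F\|_{L^p(0,r^2;L^2(w))}.
\end{equation}
We also need local regularity for the adjoint.

\begin{lemma}\label{loc}
If $\Xi\in\VV$, $\cA^*\Xi\in\HH$ and $B_{8r}(x)\subset\Om$, then
\begin{equation}\label{loc1}
\|\nabla\Lambda\Xi\|_{L^2(B_{4r}(x))}\le C\big(\|\cA^*\Xi\|_\HH+r^{-1}\|\Lambda\Xi\|_{L^2}\big).
\end{equation}
If $(\cA^*)^m\Xi\in\VV$ for $0\le m\le3$, then for every $x\in\overline\Om$
\begin{equation}\label{loc2}
\sup_{\Om_r(x)}\big(|\Lambda\Xi|+r|\nabla\Lambda\Xi|\big)\le Cr^{-3/2}\sum_{m=0}^3r^{2m}\|\Lambda(\cA^*)^m\Xi\|_{L^2(\Om_{6r}(x))}.
\end{equation}
\end{lemma}

\begin{proof}
Rescale to $r=1$ and let $(\varphi_1,\Phi_1)=\cA^*\Xi$. Then $\cL\Phi=\Phi_1-\cT\nabla\varphi$. Inserting this in the first equation, as in \cite{LW}, gives
\[
-\dv\big((\tfrac\nu2+\cT^*\cT)\nabla\varphi\big)+\nabla\pi=\varphi_1-v_0-\dv\cT^*\Phi_1 .
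\]
Here $v_0$ is any constant vector, since it can be absorbed in the pressure. We have $|\Phi_1|\le C|\Lambda\Xi|$, so (E2) implies
\[
\|\Lambda\Xi\|_{H^{k+1}(\Om\cap B')}\le C\big(\|(\varphi_1-v_0,\nabla\Phi_1)\|_{H^k(\Om\cap B)}+\|\Lambda\Xi\|_{L^2(\Om\cap B)}\big).
\]
For $k=0$ and $v_0=0$ this is \eqref{loc1}. Now apply Poincar\'e's inequality to $\varphi_1$, and (E1) to $\Phi_1$, which vanishes on $\p\Om$. After a slight enlargement of $B$, the first norm on the right can be replaced by $\|\Lambda\cA^*\Xi\|_{H^k(\Om\cap B)}$. Three iterations and the embedding $H^3\subset C^1$ prove \eqref{loc2}.
\end{proof}

\section{The linearized system}\label{s:lin}

For a given tensor field $P$ and $F=F_0+\dv F_1\in\cY$, consider
\begin{equation}\label{lin}
U_t+\cA_PU=\cD F,\qquad U(0)=(P_\sigma\dv\Theta,0).
\end{equation}
The initial value is attained in the weak sense of the introduction. We first treat constant $P$. The estimate allows $F_1$ to grow away from a given point and scale, which is what we need to freeze coefficients.

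\begin{prop}\label{const}
Let $P\equiv\bar Q\in\cU$. Then \eqref{lin} has a unique solution $U\in X_T$. Fix $x_0\in\overline\Om$ and $r\le\sqrt T$, and put
\[
\omega(y,\rho)=\Big(\frac{r+|y-x_0|}\rho\Big)^{1/8},\qquad \mathsf N=\delta_T(\Theta)+\|F_0\|_Y+\sup_{y\in\overline\Om,\ \rho\le r}\frac{[F_1]_{y,\rho}}{\omega(y,\rho)} .
\]
Then
\begin{equation}\label{whit}
\|V\|_{L^\infty((r^2/2,r^2)\times\Om_r(x_0))}+\{z\}_{x_0,r}\le C\mathsf N .
\end{equation}
If $B_{8r}(x_0)\subset\Om$, then also $[z]_{x_0,r}\le C\mathsf N$.
\end{prop}

\begin{proof}
Until Step 4 we assume that $F_0$ and $F_1$ vanish near $t=0$. Define
\begin{equation}\label{duh}
U(t)=-e^{-t\cA}\cD(\Theta,0)+\int_0^te^{-(t-s)\cA}\cD F(s)\,ds .
\end{equation}
We may assume $\Theta_{B_r(x_0)}=0$. For $\rho\le r$, measure the data near $y$ by
\begin{align*}
S(y,\rho)={}&\rho^{-\frac32}\|\Theta\|_{L^2(\Om_\rho(y))}+\rho^{-3}\|F_0\|_{L^1((0,\rho^2)\times\Om_\rho(y))}+\rho^{-\frac32}\|F_1\|_{L^2((0,\rho^2)\times\Om_\rho(y))}\\
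&+\rho^{-3}\|F_1\|_{L^1((0,\rho^2)\times(\p\Om\cap B_\rho(y)))}+\rho^{\frac12-\frac2p}\|F\|_{L^p(\rho^2/4,\rho^2;L^2(\Om_\rho(y)))}.
\end{align*}
By \eqref{osc} and Lemma~\ref{spaces}(c),
\begin{equation}\label{Sb}
S(y,\rho)\le C\mathsf N\omega(y,\rho).
\end{equation}

\smallskip\noindent\emph{Step 1: One scale.} Fix $y\in\overline\Om$ and $\rho\le r$. Let $w$ be the weight with centre $y$ and radius $\rho$, and let $\{y_j\}$ be a maximal $\rho$-separated subset of $\overline\Om$. We claim that
\begin{equation}\label{one}
\|V\|_{L^\infty((\rho^2/2,\rho^2)\times\Om_\rho(y))}+\{z\}_{y,\rho}\le C\Sigma,\qquad \Sigma^2=\sum_jw(y_j)S(y_j,\rho)^2 .
\end{equation}
The Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\|V\|_{L^\infty(\Om_\rho(y))}+\|z\|_{L^3(\Om_\rho(y))}\le C\ell^{1/2}|U|_{w,\ell},\qquad \ell\le\rho .
\end{equation}
Let $\rho^2/2<t<\rho^2$, and consider first the part of the integral in \eqref{duh} with $s>\rho^2/4$. Minkowski's inequality gives $\rho^{1/2-2/p}\|F\|_{L^p(\rho^2/4,\rho^2;L^2(w))}\le C\Sigma$. So \eqref{mr} bounds its contribution to $W_{y,\rho}(\nabla z)$. By \eqref{semi}, \eqref{GN} and $p>4$, its contribution to the other two norms is at most
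\[
C\int_{\rho^2/4}^t(t-s)^{-3/4}\|F(s)\|_w\,ds\le C\Sigma .
\]

Let $U^e(t)$ be the rest of \eqref{duh}. Take $\Upsilon\in\VV'$ of norm one with respect to $|\cdot|_{w,\rho}$, and set $\zeta(\tau)=\Lambda e^{-\tau\cA^*}\Upsilon$. The dual form of \eqref{semi} is $\|\p_\tau^m\zeta(\tau)\|_{1/w}\le C_m\rho^{-2-2m}$ for $\tau\in I=[\rho^2/4,\rho^2]$. We use it for $m\le4$, together with \eqref{loc2} and the Sobolev inequality on $I$. This gives
\[
\sum_j\frac{a_j^2}{w(y_j)}\le C\rho^{-7},\qquad a_j:=\sup_{I\times\Om_\rho(y_j)}\big(|\zeta|+\rho|\nabla\zeta|\big).
\]
Now $\langle\Upsilon,U^e(t)\rangle=-\int(\Theta,0)\cdot\zeta(t)+\int_0^{\rho^2/4}\!\int F(s)\cdot\zeta(t-s)$, and
\begin{equation}\label{ibp}
\Big|\int_\Om F\cdot\zeta\Big|\le\int_\Om\big(|F_0||\zeta|+|F_1||\nabla\zeta|\big)+\int_{\p\Om}|F_1||\zeta| .
\end{equation}
Hence $|\langle\Upsilon,U^e(t)\rangle|\le C\rho^3\sum_ja_jS(y_j,\rho)\le C\rho^{-1/2}\Sigma$. So $|U^e(t)|_{w,\rho}\le C\rho^{-1/2}\Sigma$, and \eqref{GN} completes the proof of \eqref{one}.

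For $(y,\rho)=(x_0,r)$, \eqref{Sb} gives $\Sigma^2\le C\mathsf N^2\sum_j(1+|y_j-x_0|/r)^{-13/4}\le C\mathsf N^2$. This proves \eqref{whit}.

\smallskip\noindent\emph{Step 2: Distant data.} Let $B_{8r}(x_0)\subset\Om$. Take a cutoff $\eta\in C_c^\infty(B_{3r}(x_0))$ equal to $1$ on $B_{2r}(x_0)$. Write $U=U^{\rm near}+U^{\rm far}$, where the two terms have the data $\eta(\Theta,F_0,F_1)$ and $(1-\eta)(\Theta,F_0,F_1)$. The latter still satisfy \eqref{Sb}. If $y\in B_r(x_0)$, only the terms with $\rho+|y_j-y|\ge r$ occur in \eqref{one}. Therefore
\[
\{z^{\rm far}\}_{y,\rho}^2\le C\mathsf N^2\sum_{\rho+|y_j-y|\ge r}\Big(1+\frac{|y_j-y|}\rho\Big)^{-13/4}\le C\mathsf N^2(\rho/r)^{1/4}.
\]
Cover $B_r(x_0)$ by $C(r/\rho)^3$ balls of radius $\rho$, and sum over $\rho=2^{-j/2}r$. This gives $\int_0^{r^2}\!\int_{B_r(x_0)}|z^{\rm far}|^2\le Cr^3\mathsf N^2$.

\smallskip\noindent\emph{Step 3: Nearby data.} The constants in this step do not depend on the domain, so we rescale to $r=1$. Let $H\in C_c^\infty((0,1);\HH)$ have norm one in $L^2(\HH)$, and solve $-\Xi_t+\cA^*\Xi=H$, $\Xi(1)=0$. By \eqref{sector} with $w=1$ and Plancherel's theorem in time, $\Xi_t$ and $\cA^*\Xi$ are bounded in $L^2(0,1;\HH)$. So is $\Xi$, and $\Lambda\Xi$ is bounded in $L^2(L^2)$ by coercivity.

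Let $\zeta=\tilde\eta\Lambda\Xi$, where $\tilde\eta\in C_c^\infty(B_4(x_0))$ equals $1$ on $B_3(x_0)$. By \eqref{loc1} and the bound for $\Xi_t$,
\[
\|\zeta\|_{L^2(0,1;H^1(\R^3))}+\|\zeta_t\|_{L^2(0,1;H^{-1}(\R^3))}\le C,\qquad\text{and hence}\qquad\|\zeta(0)\|_{L^2}\le C .
\]
By duality,
\[
\int_0^1(U^{\rm near},H)_\HH\,dt=-\int(\eta\Theta,0)\cdot\zeta(0)-\iint\eta F_1\cdot\nabla\zeta+\iint\eta F_0\cdot\zeta .
\]
The first two terms are bounded by $C\mathsf N$. For the third we use a device from \cite{KL}. Solve $\Gamma_t-\Delta\Gamma=\eta F_0$ in $\R^3$ with $\Gamma(0)=0$. Then $\|\Gamma\|_{L^\infty}\le C\|F_0\|_Y$. To see this, split the heat potential at time $t$ into cubes of side $\sqrt t$. For $s<t/2$ use the $L^1$ part of the norm. For $s>t/2$ use its $W$ part and the $L^2$ bound $C(t-s)^{-3/4}$ for the kernel. The Gaussian decay makes the sum over the cubes converge.

Multiplying the equation by $\Gamma$ now gives $\|\Gamma\|_{L^2(H^1)}^2\le C\|\Gamma\|_{L^\infty}\|\eta F_0\|_{L^1}\le C\mathsf N^2$. Thus
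\[
\Big|\iint\eta F_0\cdot\zeta\Big|=\Big|\iint\nabla\Gamma\cdot\nabla\zeta-\int_0^1\langle\zeta_t,\Gamma\rangle\,dt\Big|\le C\mathsf N .
\]
So $\|z^{\rm near}\|_{L^2((0,1)\times\Om)}\le C\mathsf N$. With Steps 1 and 2, this proves $[z]_{x_0,r}\le C\mathsf N$. Since $\omega\ge1$, Lemma~\ref{spaces}(b) also gives $\|U\|_X\le C(\delta_T(\Theta)+\|F_0\|_Y+\|F_1\|_Z)$.

\smallskip\noindent\emph{Step 4: General data and uniqueness.} Let $\mathbb D$ be the Banach space of those $\Xi\in\VV$ with $\Lambda\Xi\in C^1(\overline\Om)$. For $U\in X_T$, the initial condition is equivalent to weak$^*$ convergence in $\mathbb D'$. By \eqref{ibp} and Lemma~\ref{spaces}(c),
\begin{equation}\label{L1}
\int_0^t\|\cD F\|_{\mathbb D'}\,ds\le C\|F_0\|_{L^1((0,t)\times\Om)}+C\sqrt t\,\|F_1\|_Z .
\end{equation}
By \eqref{loc2}, $e^{-\tau\cA^*}:\VV'\to\mathbb D$ is bounded and depends continuously on $\tau>0$. So the solutions $U^\delta$ with forcing $F1_{t>\delta}$ converge in $\VV$ as $\delta\to0$, locally uniformly in $t>0$. The limit solves the equation and inherits all the estimates. Apply \eqref{L1} to $F1_{t>\delta}-\p_k(\sA^k(\bar Q)z^\delta)$. It shows that $\|U^\delta(t)-U^\delta(0)\|_{\mathbb D'}\to0$ as $t\to0$, uniformly in $\delta$. So the limit has the right initial value.

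Finally, let $U\in X_T$ be a solution with zero data, and let $\Xi\in\VV$. Then $\langle U(s),e^{-(t-s)\cA^*}\Xi\rangle$ is constant for $0<s\le t$. It tends to $0$ as $s\to0$, by the uniform boundedness principle. Hence $U=0$.
\end{proof}

\begin{prop}\label{var}
Let $K'\subset\cU$ be compact and convex. There is $\ve_1>0$ with the following property. Let $P:(0,T]\times\overline\Om\to K'$ be continuous, and suppose that for some $h$
\begin{equation}\label{hyp}
\|\nabla P\|_Z+\delta_T(h)+\sup_{t,x}|P(t,x)-h_{B_{\sqrt t}(x)}|\le\ve_1 .
\end{equation}
Then \eqref{lin} has a unique solution in $X_T$, and $\|U\|_X\le C(\delta_T(\Theta)+\|F\|_\cY)$.
\end{prop}

\begin{proof}
Let $U\in X_T$ be a solution. Fix $x_0$ and $r$, and put $\bar Q=P(r^2,x_0)$ and $m^k=\sA^k(\bar Q)-\sA^k(P)$. Then $U$ solves the problem with the constant coefficient $\bar Q$ and the forcing
\[
F-(\p_km^k)z+\p_k(m^kz).
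\]
By Lemma~\ref{spaces}(a), $\|(\nabla m^k)z\|_Y\le C\ve_1\|z\|_Z$. For $t\le\rho^2\le r^2$ and $x\in\Om_\rho(y)$, \eqref{hyp} and \eqref{osc} give
\[
|m^k(t,x)|\le C\ve_1\omega(y,\rho)+C|h_{B_{\sqrt t}(x)}-h_{B_\rho(y)}| .
\]
The last term is at most $C\ve_1$ when $t\ge\rho^2/2$. With Lemma~\ref{spaces}(e) we conclude that $[m^kz]_{y,\rho}\le C\ve_1\omega(y,\rho)\|z\|_Z$. Apply Proposition~\ref{const}, take the supremum over $x_0$ and $r$, and use Lemma~\ref{spaces}(b). The result is
\[
\|U\|_X\le C\big(\delta_T(\Theta)+\|F\|_\cY+\ve_1\|U\|_X\big).
\]
For small $\ve_1$ this proves the estimate and uniqueness.

For existence, fix $\bar Q\in K'$. The fields $P_\theta=\theta P+(1-\theta)\bar Q$, $0\le\theta\le1$, satisfy the same hypotheses. Moreover $\|(\sA^k(P_\theta)-\sA^k(P_{\theta'}))\p_kz\|_\cY\le C|\theta-\theta'|\|z\|_Z$. By the uniform estimate and the contraction principle, solvability passes from $\theta=0$ to $\theta=1$ in finitely many steps.
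\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

We may assume that $K$ is convex. Let $K'\subset\cU$ be a compact convex neighbourhood of $K$, and write $\ve=\ve(T)$.

\medskip\noindent\emph{Step 1: Existence.} Take an even mollifier $0\le\phi\in C_c^\infty(B_1)$, and set
\[
P=G+(1-\chi)\,\phi_{\sqrt t}*f,\qquad \chi=\chi_0(d/\sqrt t).
\]
Then $P=g$ on $\p\Om$. As $t\to0$, $P(t)\to Q_0$ in $L^q$ for $q<\infty$, and uniformly if $f$ is continuous. We can also write
\[
P=\chi G+(1-\chi)\,\phi_{\sqrt t}*Q_0+(1-\chi)(G-\phi_{\sqrt t}*G).
\]
Since $H^2\subset C^{1/2}$, this shows that $\operatorname{dist}(P,K)\le C\ve$.

Sobolev's inequality gives $\|\nabla G\|_Z+\delta_T(G)\le C\ve$. If $d(x)\le2\sqrt t$, then $f$ vanishes on a fixed fraction of $B_{4\sqrt t}(x)$, so $|\phi_{\sqrt t}*f(x)|\le C\delta_T(f)$. Also $\|\chi\|_M\le C$ by Lemma~\ref{spaces}(b). Finally, $\p_t\phi_{\sqrt t}=\dv(t^{-1/2}\psi_{\sqrt t})$, where $\psi=-\frac12x\phi$ has mean zero. We use Lemma~\ref{spaces}(b) for the terms containing a derivative of $\chi$, and Lemma~\ref{spaces}(a), (d) for the others. This gives
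\begin{equation}\label{P}
\|\nabla P\|_Z+\|P_t\|_\cY+\sup_{t,x}|P-(G+f)_{B_{\sqrt t}(x)}|\le C\ve .
\end{equation}
If $\ve_0$ is small, Proposition~\ref{var} therefore applies with $h=G+f$.

Put $Q=P+V$, so that $\bz=z+(0,\nabla P)$. By \eqref{abs}, our problem is \eqref{lin} with $F$ equal to
\[
\mathcal N(U)=-(0,P_t)-\sA^k(Q)\p_k(0,\nabla P)+\big(\sA^k(P)-\sA^k(Q)\big)\p_kz+\mathsf R(Q,\bz).
\]
On the unit ball of $X_T$, Lemma~\ref{spaces}(a) and \eqref{P} yield
\begin{equation}\label{N}
\begin{aligned}
\|\mathcal N(U)\|_\cY&\le C(\ve+\|U\|_X^2),\\
\|\mathcal N(U)-\mathcal N(U')\|_\cY&\le C(\ve+\|U\|_X+\|U'\|_X)\|U-U'\|_X .
\end{aligned}
\end{equation}
For small $\ve_0$, the contraction principle gives a solution with $\|U\|_{X_T}\le C\ve$, and $Q$ takes values in $K'$. The same estimates on $(0,\tau)$ give $\|U\|_{X_\tau}\le C\ve(\tau)$. This also proves the convergence statements in (ii).

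The field $P-G$ is linear in $f$. So for two data we have $\|P-P'\|_M+\|P_t-P_t'\|_\cY\le C\|Q_0-Q_0'\|_{L^\infty}$. Write both equations with the operator $\cA_P$ and subtract. Then Proposition~\ref{var} and Lemma~\ref{spaces}(a) give
\[
\|U-U'\|_X\le C\big(\delta_T(\Theta-\Theta')+\|Q_0-Q'_0\|_{L^\infty}+\ve_0\|U-U'\|_X\big),
\]
which completes the proof of (i).

\medskip\noindent\emph{Step 2: Uniqueness.} Let $\Theta,f\in VMO$, and let $(\tilde u,\tilde Q)$ be a solution with $\|(\tilde u,\nabla\tilde Q)\|_{Z_\tau}\to0$. Put $\tilde U=(\tilde u,\tilde Q-P)$. As $\tau\to0$, $\|\tilde Q\|_{M_\tau}$ stays bounded and $\|\tilde z\|_{Z_\tau}\to0$. So $\|\mathcal N(\tilde U)\|_{\cY_\tau}\to0$ by Lemma~\ref{spaces}(a), and $\|\tilde U\|_{X_\tau}\to0$ by Proposition~\ref{var}. Now \eqref{N} shows that $\tilde U=U$ near $t=0$.

By \eqref{emb} and H\"older's inequality,
\begin{equation}\label{sub}
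(u,Q-G)\in\EE(t_0,T)\quad\Longrightarrow\quad\|\bz(t_0+\cdot)\|_{Z_\tau}=O(\tau^{1/8}).
\end{equation}
If the two solutions agree up to a time $t_0\in(0,T)$, their common value at $t_0$ is a datum as in (ii), with $K'$ in place of $K$. By \eqref{sub} and the local uniqueness just proved, they agree beyond $t_0$. This proves (ii).

\medskip\noindent\emph{Step 3: Regularity in time.} From now on constants may depend on the solution.

First, $\cA_Q$ is parabolic for every $Q\in W^{1,4}(\Om)$ with $Q(\overline\Om)\subset\cU$. Indeed, $\tilde\cL=\cL_Q-L_4Q_{k\ell,k}\p_\ell+\lambda_0$ is symmetric and in divergence form. For large $\lambda_0$ it is coercive on $H^1_0$, by Lemma~\ref{symbol} and G{\aa}rding's inequality. It is an isomorphism $H^2\cap H^1_0\to L^2$ by (E1). The form argument at the beginning of Section~\ref{s:abs} applies to $\tilde\cL$ and $\cT_Q$, and yields a parabolic operator. Its difference from $\cA_Q$ is bounded by $C\|V\|_{W^{1,4}}$, and so has relative bound zero.

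Let $\bU=(u,Q-G)$. Suppose that $\bU^1,\bU^2\in\EE(t_0,T')$ correspond to solutions with values in $K'$. Their difference $\hat U=(\hat u,\hat V)$ satisfies $\hat U_t+\cA_{Q^1}\hat U=\cD F$. By \eqref{emb} and the Gagliardo--Nirenberg inequalities,
\[
\|F\|_{L^2}\le C\gamma(t)\big(\|\hat V\|_{L^\infty}+\|\hat z\|_{L^3}\big)\le C\gamma(t)\|\hat U\|_\HH^{1/2}\|\hat U\|_\VV^{1/2},
\]
where $\gamma=1+\|\bz^1\|_{H^1}+\|\bz^2\|_{H^1}\in L^4(t_0,T')$. Allow an additional forcing $R_1+R_2$ in this equation. Then (P1), Duhamel's formula for $R_2$, and the inequalities of Young and Gronwall give
\begin{equation}\label{diff}
\|\hat U\|_{L^\infty(\HH)\cap L^2(\VV)}\le C\big(\|\hat U(t_0)\|_\HH+\|R_1\|_{L^2(\VV')}+\|R_2\|_{L^1(\HH)}\big).
\end{equation}
Apply this estimate to $\theta(t)(\bU(t+s)-\bU(t))$, where the cutoff $\theta$ vanishes for $t\le\tau/2$ and equals $1$ for $t\ge\tau$. The term $R_1$ produced by $\theta'$ is $O(s)$ in $L^2(\VV')$. Dividing by $s$ and using the equation, we obtain
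\begin{equation}\label{time}
\bU\in H^1(\tau,T;\VV)\cap H^2(\tau,T;\VV')\subset C^1([\tau,T];\HH).
\end{equation}

Now let $(u_0,Q_0)\in\mathscr I$ and $Q_0|_{\p\Om}=g$. By \eqref{emb}, (P2) applies to \eqref{abs}, and gives a local solution with $(u,Q-G)$ in $\EE$ up to $t=0$. It coincides with ours by \eqref{sub} and Step 2. So $\bU\in\EE(0,T)$. The difference $\bU-\bU(0)$ satisfies the equation above with $R_2=\mathcal E(u_0,Q_0)\in\HH$. Hence \eqref{diff} on $(0,s)$ gives $\|\bU(s)-\bU(0)\|_\HH\le Cs$. Applying \eqref{diff} to $\bU(\cdot+s)-\bU$ now proves \eqref{time} with $\tau=0$.

\medskip\noindent\emph{Step 4: Spatial regularity.} We follow the bootstrap of \cite{LW}. All bounds are uniform on the interval where \eqref{time} holds. Eliminating $\cH$ from \eqref{BE} gives
\begin{align}
-\dv\big((\tfrac\nu2+\cT_Q^*\cT_Q)\nabla u\big)+\nabla\pi&=-u_t+\dv\big(\sigma^d-u\otimes u-\cT_Q^*(Q_t+u\cdot\nabla Q)\big),\label{s1}\\
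\cL_QQ&=-Q_t-u\cdot\nabla Q+\cT_Q\nabla u+\mathcal B-\mathcal J(Q).\label{s2}
\end{align}
We know that $\bz,Q_t\in H^1$ and $u_t\in L^2$. So the right side of \eqref{s1} lies in $L^{3/2}$, and $u\in W^{2,3/2}\subset W^{1,3}$ by (E2). Then the right side of \eqref{s2} lies in $L^3$. Since $g\in H^{5/2}$, (E1) gives $Q\in W^{2,3}$. Thus $\bz\in W^{1,3}$ and $\bz\otimes\bz\in H^1$. The right side of \eqref{s1} now lies in $L^2$, so $u\in H^2$. Finally the right side of \eqref{s2} lies in $H^1$, so $Q\in H^3$. This proves (iii). \qed

\section{Proofs of Theorem \ref{ill} and Corollary \ref{iff}}\label{s:ill}

\begin{proof}[Proof of Theorem \ref{ill}]
Let $\cL$ and $\cT$ be the operators at $\bar Q=Q_0(x_0)$. We show that the existence of a solution forces one component of the data to be smoother than a general element of $H^m$.

\smallskip\noindent\emph{Step 1: An unstable mode.} By Lemma~\ref{symbol}, $L(n)$ has a negative eigenvalue for some unit vector $n$. Define $S:n^\perp\to\cQ$ by $Sv=\cT(v\otimes n)$, and put $N_\lambda=I+(\lambda+\frac\nu2)^{-1}SS^*$. The symmetric operator $L(n)+\lambda N_\lambda^{-1}$ has a negative eigenvalue for $\lambda=0$, and is positive for large $\lambda$. So it is singular for some $\lambda>0$. Hence there are $0\ne\psi\in\cQ$ and $v\perp n$ with
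\begin{equation}\label{mode}
(\lambda+\tfrac\nu2)v=S^*\psi,\qquad L(n)(\psi+Sv)=-\lambda\psi .
\end{equation}

\smallskip\noindent\emph{Step 2: A necessary condition.} For large $k$ put $\rho=k^{-1/2}$. For $\phi\in C_c^\infty(B_1)$ define the packet
\[
\theta[\phi]=\rho^{-3/2}\phi\big((x-x_0)/\rho\big)e^{ikn\cdot x}.
\]
It satisfies $\p_j\theta[\phi]=ikn_j\theta[\phi]+k^{1/2}\theta[\p_j\phi]$. Repeated integration by parts with this identity gives
\begin{equation}\label{pack}
\Big|\int h\,\theta[\phi]\Big|\le C_{\phi,j}\,k^{-j}\|h\|_{H^j(B_\rho(x_0))},\qquad j\ge0 .
\end{equation}
Fix $\phi$ with $\phi(0)=0$ and $\|\phi\|_{L^2}=1$, and let
\[
\theta=\theta[\phi],\qquad\varphi_k=k^{-2}\operatorname{curl}(\theta\,n\times v),\qquad\Psi_k=\theta\psi .
\]
Write $\mathcal R$ for any finite sum of packets with fixed profiles and bounded coefficients. Then $\varphi_k=(ik)^{-1}\theta v+k^{-3/2}\mathcal R$. By \eqref{mode}, there is a constant $c_1$ such that
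\begin{equation}\label{quasi}
\begin{aligned}
\dv\big(\tfrac\nu2\nabla\varphi_k-\cT^*\Psi_k\big)&=\lambda k^2\varphi_k+c_1\nabla\theta+k^{1/2}\mathcal R,\\
-\cL(\Psi_k+\cT\nabla\varphi_k)&=\lambda k^2\Psi_k+k^{3/2}\mathcal R .
\end{aligned}
\end{equation}

Let $(u,Q)\in L^\infty(0,T;H^{m-1}\times H^m)$ be any solution with $Q(0,x_0)=\bar Q$. Constants may now depend on it. Put $\alpha_k(t)=\int(u\cdot\varphi_k+Q:\Psi_k)$. By \eqref{abs},
\[
\alpha_k'=\int\Big(-\sA^j(\bar Q)\p_j\bz+\big(\sA^j(\bar Q)-\sA^j(Q)\big)\p_j\bz+\mathsf R(Q,\bz)\Big)\cdot(\nabla\varphi_k,\Psi_k).
\]
By integration by parts, \eqref{quasi}, \eqref{pack} and $\dv u=0$, the first term equals $\lambda k^2\alpha_k+O(k^{3/2-m})$. The third term is $O(k^{1-m})$, because $H^{m-1}$ is an algebra.

For the second term, note that $Q_t\in L^\infty(H^1)$ by the equation. Agmon's inequality then gives $\|Q(t)-Q(0)\|_{L^\infty}\le Ct^{1/2}$. So $|Q-\bar Q|\le C(\rho+t^{1/2})$ on $B_\rho(x_0)$. Take at most $m-2$ derivatives of $(\sA^j(\bar Q)-\sA^j(Q))\p_j\bz$. Each term in which the coefficient is differentiated is bounded in $L^6$, and so is $O(\rho)$ in $L^2(B_\rho(x_0))$. Therefore the $H^{m-2}(B_\rho(x_0))$ norm of the product is at most $C(\rho+t^{1/2})$. By \eqref{pack},
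\[
|\alpha_k'-\lambda k^2\alpha_k|\le Ck^{2-m}(k^{-1/2}+t^{1/2}).
\]
Multiply by $e^{-\lambda k^2t}$ and integrate over $(0,T)$. Since $\alpha_k$ is bounded uniformly in $k$ and $t$, we get
\begin{equation}\label{nec}
|\alpha_k(0)|\le Ck^{-m-1/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: Conclusion.} Consider the Banach space of those $V\in H^m(\Om;\cQ)$ that vanish at $x_0$ and are supported in a fixed small closed ball around $x_0$. The real and imaginary parts of $k^{-m}\Psi_k$ are bounded in this space. So the functionals $V\mapsto k^{m+1/2}\int V:\Psi_k$ have norm at least $k^{1/2}/C$. By the uniform boundedness principle, they are unbounded at some $V$. If $(u_0,Q_0+sV)$ had a solution for two values of $s$, subtracting the corresponding quantities $\alpha_k(0)$ would contradict \eqref{nec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
For $L_4=0$ the function $\mu$ is constant, and the two inequalities say that $\mu>0$. In that case $\cU=\cQ$ and Theorem~\ref{main} applies. If $\mu<0$, apply Theorem~\ref{ill} with $m=3$ to $(0,0)\in\mathscr I$.

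Let $\mu=0$. Then $0$ is an eigenvalue of $L(n)$. Let $\Pi=\prod_i(\cL+\lambda_i\Delta)$, where $\lambda_i$ runs over the nonzero eigenvalues, which do not depend on $n$. Then $\Pi\ne0$ and $\cL\Pi=0$. Fix a closed ball in $\Om$, and consider the closed space of those $V\in H^2$ that are supported in this ball and satisfy $\cL V=0$. It is infinite dimensional, since it contains $\Pi\phi$ for all smooth $\cQ$-valued $\phi$ supported in the ball. By the closed graph theorem and Rellich's theorem, it contains some $V\notin H^3$.

For this $V$ we have $\cH(V)=-\mathcal J(V)\in H^2_0$. Moreover $(\dv\sigma^d)_i=-\cH(V):\p_iV-\p_ie$. Hence $(0,V)\in\mathscr I$. But \eqref{reg} with $\tau=0$ forces $Q_0\in H^3$, so this datum has no such solution.
\end{proof}

\end{document}
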